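\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Ns}{{\mathsf{N}_s}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lx}{\mathsf{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
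\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{center}
\textbf{\Large Antiperiodic XXZ chains of arbitrary spin and rank:\\[3pt]
Completeness beyond generic inhomogeneities}

\vspace{15pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The trigonometric $\mathfrak{gl}_n$ chain with cyclic twist and arbitrary symmetric representations is considered. For $n=2$ it is the antiperiodic XXZ chain with arbitrary spins, whose eigenstates were put by Niccoli and Terras in bijection with solutions of Baxter's homogeneous $T$-$Q$ equation, for generic inhomogeneities and $q$ not a root of unity. We extend this theorem to every $n$, and to coinciding or nested inhomogeneities, the homogeneous chain included. An explicit $Q$-operator is constructed. We prove that its eigenspaces are one-dimensional, and that its eigenvalues are exactly the polynomials obeying certain divisibility conditions on quantum Wronskians. Both statements also hold at roots of unity, provided that the order of $q^2$ exceeds twice the largest spin. Away from roots of unity the $Q$-operator and the transfer matrices have the same eigenspaces. In particular, for $q>0$, $q\neq1$, the transfer matrices of the homogeneous chain have simple joint spectrum, whatever the rank and the spins.
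\end{abstract}

\section{Introduction}

This paper deals with the closed spin chains built from the trigonometric $\mathfrak{gl}_n$ $R$-matrix, with a symmetric representation at each site and a boundary twist which permutes the $n$ colours cyclically. The case $n=2$ is the integrable XXZ chain with arbitrary spins $s_1,\dots,s_\N$ and antiperiodic boundary conditions.

Such a twist destroys the conservation of the magnetization, on which the usual algebraic Bethe ansatz rests. For $n=2$, eigenvalues were first obtained by Baxter's $Q$-operator method \cite{BBOY,YB}, and eigenstates later by Sklyanin's separation of variables (SOV) \cite{Skl,Nic}. Niccoli and Terras \cite[Theorems 3.2 and 5.1]{NT} then proved that all eigenspaces are one-dimensional, and that the eigenvalues are the entire functions with $\bar{\mathsf t}(\lambda+i\pi)=(-1)^{\N-1}\bar{\mathsf t}(\lambda)$ for which
\begin{equation}\label{TQ2}
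\bar{\mathsf t}(\lambda)\,\mathcal Q(\lambda)=-\prod_{j=1}^\N\sinh(\lambda-\xi_j+s_j\eta)\,\mathcal Q(\lambda-\eta)+\prod_{j=1}^\N\sinh(\lambda-\xi_j-s_j\eta)\,\mathcal Q(\lambda+\eta)
\end{equation}
has a solution
\begin{equation}\label{Q2}
\mathcal Q(\lambda)=\prod_{a=1}^{\Ns}\sinh\frac{\lambda-\lambda_a}{2},\qquad \Ns=2\sum_{j=1}^\N s_j .
\end{equation}
These solutions have since been used to compute form factors \cite{PT}. The theorem requires that $q=e^\eta$ is not a root of unity and that the sets $\{\xi_j-s_j\eta,\dots,\xi_j+s_j\eta\}$ are disjoint modulo $i\pi$. It therefore excludes the homogeneous chain. There the SOV basis degenerates, and completeness and non-degeneracy are left open in the conclusion of \cite{NT}.

For spin $1/2$, Cao, Yang, Shi and Wang \cite{CYSW} characterized the eigenvalues by functional relations, with or without inhomogeneities, and parametrized them by a $T$-$Q$ equation with an extra term. A $Q$-system based on that equation was conjectured to be complete, and tested numerically, in \cite{JLMT}. For $n>2$ and fundamental representations, the cyclic twist was studied through $T$-$Q$ equations with extra terms in \cite{Hao}. Maillet and Niccoli \cite{MN19} obtained a complete SOV description of these fundamental chains, again for generic inhomogeneities and away from roots of unity. For \emph{rational} chains in the fundamental representation, on the other hand, genericity is not needed. Mukhin, Tarasov and Varchenko \cite{MTV09,MTV14} identified their space of states with the algebra of functions on the solutions of a Wronskian equation, and this was extended to $\mathfrak{gl}_{m|n}$ in \cite{CLV}. These results do not cover the trigonometric cyclic twist, but they are the model for ours.

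We prove here a completeness theorem which holds for every rank and all spins, and which applies directly to the homogeneous chain. We first construct a $Q$-operator whose matrix elements, on fundamental sites, are explicit monomials. It exists for every $q$, and all fused transfer matrices are determinants in this single operator (Theorem~\ref{th-Q}). Second, we let its coefficients act on the reference state and compute the determinant of the resulting vectors. It factorizes, and it does not vanish at the homogeneous point (Theorem~\ref{th-det}). Finally, we determine the eigenvalues and eigenstates for arbitrary spins (Theorem~\ref{th-main}). For $n=2$ we find that the correspondence of \cite{NT} remains true for the homogeneous spin-$s$ chain. It can fail for a homogeneous chain with different spins, and we give the additional conditions which restore it.

\section{The cyclically twisted chain with arbitrary spins}

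Fix $n\ge2$ and $\eta\in\CC$, and set $\rho^t=e^{t\eta/n}$, $p=\rho^2$, $q=\rho^n$, $\gamma=q-q^{-1}$. Colours are integers modulo $n$, and $[k]\in\{0,\dots,n-1\}$ is the residue of $k$. Let $V=\CC^n$, with basis $e_k$ and matrix units $E_{kl}$, and let $g e_k=e_{k+1}$. The $R$-matrix in the principal gradation \cite{Jim},
\begin{equation}
R(v)=\rho^{-1}\sum_{k,l}\big(q^{\delta_{kl}}-q^{-\delta_{kl}}v^n\big)E_{kk}\otimes E_{ll}
+\rho^{-1}\gamma\sum_{k\ne l}v^{[l-k]}E_{kl}\otimes E_{lk},
\end{equation}
satisfies $R_{12}(v/v')R_{13}(v)R_{23}(v')=R_{23}(v')R_{13}(v)R_{12}(v/v')$. One has $R(1)=\rho^{-1}\gamma P$, where $P$ is the permutation, and $R_{12}(1/p)R_{21}(p)=0$.

For a list $u=(u_1,\dots,u_\Ns)$ of non-zero numbers, the \emph{fundamental chain} $V(u)$ is the space $V^{\otimes\Ns}$, with basis $\ket{\alpha}=e_{\alpha_1}\otimes\dots\otimes e_{\alpha_\Ns}$ and monodromy matrix
\begin{equation}
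\M(x)=R_{0\Ns}(xu_\Ns)\cdots R_{01}(xu_1)=\sum_{k,l}E_{kl}\otimes\M_{kl}(x).
\end{equation}
The weight of $\ket\alpha$ is $\sum_i e_{\alpha_i}\in\ZZ^n$. The entry $\M_{kl}$ changes weights by $e_l-e_k$ and contains only powers of $x$ congruent to $l-k$ modulo $n$. We put $\varphi(x)=\prod_i(1-u_i^nx^n)$ and $\ket\Omega=e_0\otimes\dots\otimes e_0$. The operator
\begin{equation}\label{exch}
\check R_i=P_{i,i+1}R_{i,i+1}(u_{i+1}/u_i),\qquad
\check R_i\ket\Omega=\rho^{-1}\big(q-q^{-1}u_{i+1}^n/u_i^n\big)\ket\Omega,
\end{equation}
intertwines $\M$ with the monodromy matrix in which $u_i$ and $u_{i+1}$ are exchanged. By the Yang--Baxter equation, the product of these operators along a reduced word depends only on the permutation.

Fusion \cite{KRS} in the auxiliary space is conveniently described by the algebra $\Lambda=\oplus_{k=0}^n\Lambda^k$ with generators $\theta_0,\dots,\theta_{n-1}$ and relations
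\begin{equation}\label{ext}
\rho^{[l-k]}\theta_k\theta_l+\rho^{[k-l]}\theta_l\theta_k=0 ,
\end{equation}
on which $g$ acts by $\theta_k\mapsto\theta_{k+1}$. For $q^4\ne1$ these relations are the components of $R(1/p)\,\theta\otimes\theta=0$. Let $\Theta_k(x)=\sum_l\M_{kl}(x)\theta_l$. By the Yang--Baxter equation, and by continuity in $\eta$, the products $\Theta_k(x)\Theta_l(px)$ obey the same linear relations as the $\theta_k\theta_l$. We may thus define
\begin{equation}
\M^{(k)}(x):\ \theta_{i_1}\cdots\theta_{i_k}\otimes\psi\mapsto\Theta_{i_1}(x)\Theta_{i_2}(px)\cdots\Theta_{i_k}(p^{k-1}x)\,\psi
\end{equation}
on $\Lambda^k\otimes V(u)$, and the transfer matrices $\T_k(x)=\tr_{\Lambda^k}[g^{-1}\M^{(k)}(x)]$. Then $\T_0=1$, $\T_1=\tr_0[g_0\M]$, and $\T_k$ contains only powers of $x$ congruent to $k$ modulo $n$. An additional invertible diagonal twist only conjugates and rescales the $\T_k$, so we omit it.

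Consider now $\N$ sites with spins $s_j=m_j/2$, $m_j\ge1$, and inhomogeneities $\xi_j$. We set
\[
x=e^{-2\lambda/n},\qquad y_j=e^{2(\xi_j+s_j\eta)/n},\qquad z_j=y_j^n,\qquad \Ns=\textstyle\sum_jm_j,
\]
and we assume
\begin{equation}\label{cond-q}
q^{2r}\neq1\qquad\text{for }1\le r\le\max_j m_j .
\end{equation}
Let $V^{(m)}$ be the quotient of $V^{\otimes m}$ by the sum of the kernels of the $R_{i,i+1}(1/p)$. It is the degree $m$ part of the algebra with relations $\rho^{[k-l]}e_ke_l=\rho^{[l-k]}e_le_k$, so it has one basis vector $\ket\mu$ for each weight $\mu\in\ZZ_{\ge0}^n$ of sum $m$. The space of states
\begin{equation}
\cH=\bigotimes_{j=1}^\N V^{(m_j)},\qquad \dim\cH=\prod_{j=1}^\N\binom{m_j+n-1}{n-1},
\end{equation}
is regarded as a quotient of $V(u)$, where $u$ is the concatenation of the blocks $(y_j,y_j/p,\dots,y_j/p^{m_j-1})$. Operators intertwined by the $\check R_i$ descend to $\cH$. With
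\begin{equation}
d(x)=\prod_j(1-z_jx^n),\quad a(x)=\prod_j(1-q^{-2m_j}z_jx^n),\quad w(x)=\prod_j\prod_{h=1}^{m_j-1}(1-q^{-2h}z_jx^n),
\end{equation}
we have $\varphi(x)=d(x)w(x)$ and $\varphi(x/p)=a(x)w(x)$. The following standard facts are proved, in our conventions, in Appendix~\ref{app}.

\begin{proposition}\label{prop-fus}
\textsf{I)} On any fundamental chain, $\T_n(x)=(-1)^{n-1}\varphi(x/p)\prod_{i=1}^{n-1}\varphi(p^ix)$.

\textsf{II)} On a single site $V^{(m)}$ with parameter $y$, one has $\M(x)=w(x)\Lx(xy)$, where
\[
\Lx_{kk}(v)\ket\mu=\rho^{-m}(q^{\mu_k}-q^{-\mu_k}v^n)\ket\mu .
\]
For $k\ne l$, $\Lx_{kl}(v)\ket\mu$ is a non-zero constant times $v^{[l-k]}\ket{\mu-e_k+e_l}$ if $\mu_k>0$, and is zero otherwise.

\textsf{III)} On $\cH$, the normalized transfer matrices
\begin{equation}\label{Tbar}
\bar\T_k(x)=\frac{d(x)\,\T_k(x)}{\prod_{i=0}^{k-1}\varphi(p^ix)}
\end{equation}
are polynomials in $x$, with $\bar\T_0=d$ and $\bar\T_n=(-1)^{n-1}a$.
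\end{proposition}

For $n=2$, after a rescaling of the vectors $\ket\mu$, the matrix $\Lx(xy_j)$ is $2e^{\xi_j-\lambda}$ times the spin-$s_j$ Lax operator of \cite{NT}; see \eqref{minor} for the off-diagonal entries. Hence $\bar\T_1$ is $\prod_j2e^{\xi_j-\lambda}$ times the antiperiodic transfer matrix of that paper.

To site $j$ we attach the \emph{string} $\Sigma_j=\{q^{-2h}z_j:0\le h<m_j\}$, and we put $\bar\Sigma_j=\Sigma_j\cup\{q^{-2m_j}z_j\}$. Two strings are \emph{separated} if $\bar\Sigma_i\cap\bar\Sigma_j=\emptyset$. The hypothesis of \cite{NT} is that all strings are separated. Ours is weaker:
\begin{equation}\label{cond-inh}
\text{for } i\ne j,\quad \Sigma_i\text{ and }\Sigma_j\text{ are separated, or }\Sigma_i\subseteq\Sigma_j,\text{ or }\Sigma_j\subseteq\Sigma_i .
\end{equation}
It holds for the homogeneous chain ($\xi_1=\dots=\xi_\N$) if the spins are equal, and for any spins if $q$ is not a root of unity. Under \eqref{cond-q} and \eqref{cond-inh},
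\begin{equation}\label{ends}
q^2z_j\in\Sigma_i\ \text{ or }\ q^{-2m_j}z_j\in\Sigma_i\quad\Longrightarrow\quad\Sigma_i\supsetneq\Sigma_j ,
\end{equation}
because either membership prevents separation, and neither point lies in $\Sigma_j$. For $n=2$ and generic $q$, \eqref{cond-inh} is the classical irreducibility criterion \cite{Tar,CP}. We need the following form of its sufficiency, also proved in Appendix~\ref{app}.

\begin{proposition}\label{prop-irr}
Under \eqref{cond-q} and \eqref{cond-inh}, a non-zero subspace of $\cH$ which is spanned by weight vectors and stable under all $\M_{kl}(x)$ is equal to $\cH$.
\end{proposition}

\section{Construction of the $Q$-operator as a twisted trace}

For $J\subseteq\{1,\dots,\Ns\}$, let $\alpha+1_J$ be obtained from $\alpha$ by adding $1$ to the colours at the sites of $J$. Let $\kappa(\alpha,J)$ be the number of pairs $i\notin J$, $j\in J$ such that
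\[
(j<i\text{ and }\alpha_i=\alpha_j)\qquad\text{or}\qquad(j>i\text{ and }\alpha_i=\alpha_j+1).
\]
We define $\Q(x)=1+\Q_1x+\dots+\Q_\Ns x^\Ns$ on $V(u)$ by
\begin{equation}\label{defQ}
\Q_k\ket\alpha=(-1)^k\rho^{-k(\Ns-k+n-1)}\sum_{|J|=k}q^{\kappa(\alpha,J)}\prod_{j\in J}u_j\ \ket{\alpha+1_J}.
\end{equation}

With any polynomial $Q(x)=\sum_{i=0}^\Ns c_ix^i$ with commuting coefficients and $c_0=1$, we associate the vectors and determinants
\begin{equation}\label{defF}
F_k(x)=Q(p^kxg)\,e_k=\sum_ic_i\,p^{ki}x^i\,e_{k+i}\quad(k\in\ZZ),\qquad
W_{k_1,\dots,k_n}=\det(F_{k_1},\dots,F_{k_n}).
\end{equation}
With $\omega=e^{2\pi i/n}$, they satisfy
\begin{equation}\label{symF}
F_{k+1}(x)=gF_k(px),\qquad F_k(\omega x)=\omega^{-k}\operatorname{diag}(1,\omega,\dots,\omega^{n-1})F_k(x).
\end{equation}
For $0\le k\le n$, let $W^{(k)}$ be the determinant of $F_{-1},\dots,F_{n-1}$ with $F_{k-1}$ omitted. The \emph{quantum Wronskian} $W=W^{(0)}$ is a polynomial of degree at most $\Ns$ in $x^n$. It satisfies $W(0)=1$ and $W^{(n)}(x)=(-1)^{n-1}W(x/p)$. For $n=2$, $2W(x)=Q(x)Q(-qx)+Q(-x)Q(qx)$.

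\begin{theorem}\label{th-Q}
For all $\eta$ and $u$, the operators $\Q_k$ commute and are intertwined by the $\check R_i$. They satisfy
\begin{equation}\label{opTQ}
\sum_{k=0}^n(-1)^k\,\frac{\T_k(x)\,\Q(p^{k-1}x)}{\prod_{i=0}^{k-1}\varphi(p^ix)}=0 ,
\end{equation}
and the determinants formed from $\Q(x)$ are given by
\begin{equation}\label{opW}
W(x)=\varphi(x),\qquad W^{(k)}(x)\prod_{i=1}^{k-1}\varphi(p^ix)=\T_k(x)\quad(1\le k\le n).
\end{equation}
In particular $\Q(x)$ acts on $\cH$, where $\bar\T_k=W^{(k)}/w$.
\end{theorem}

\begin{rem}
For $n=2$, monomial formulas of the kind \eqref{defQ} go back to Baxter \cite{Bax}; see also \cite{BBOY}. The bidiagonal Lax matrix used below is a version of that of the chiral Potts model and its generalizations \cite{BS,BKMS,DJMM}. Deriving Baxter's equation from traces over auxiliary representations is an established method \cite{BLZ,AF}. The point here is that the cyclic twist turns the trace over an infinite lattice into a finite sum, for every $q$.
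\end{rem}

Let $\mathcal F$ be the space with basis $\ket\nu$, $\nu\in\ZZ^n/\ZZ(1,\dots,1)$, and define
\[
A_k\ket\nu=\rho^{|\nu|-n\nu_k}\ket\nu,\qquad
B_k\ket\nu=-\rho^{1-n}\ket{\nu+e_k-e_{k+1}},\qquad
C_k\ket\nu=\rho^{\ell_k(\nu)}\ket{\nu+e_k},
\]
where $|\nu|=\sum_b\nu_b$ and $\ell_k(\nu)=\sum_b\nu_b\big(\frac{n-1}2-[b-k]\big)$. The twist acts by $\ket\nu\mapsto\ket{g\nu}$, and conjugation by it raises the index $k$ by one. Using $[k]-[k-1]=1-n\delta_{k0}$, one finds
\begin{gather}
B_kA_k=qA_kB_k,\qquad A_{k+1}B_k=qB_kA_{k+1},\label{AB}\\
A_kC_l=\rho\,q^{-\delta_{kl}}C_lA_k,\qquad B_kC_l=\rho^{-1}q^{\delta_{k+1,l}}C_lB_k,\label{AC}\\
A_kC_k+B_kC_{k+1}=0,\qquad C_kC_l=\rho^{[k-l]-[l-k]}C_lC_k.\label{CC}
\end{gather}
All pairs of $A$'s and $B$'s not listed in \eqref{AB} commute. We set
\[
\cL(v)=\sum_k\big(E_{kk}A_k+vE_{k+1,k}B_k\big),\qquad\LL(x)=\cL_1(xu_1)\cdots\cL_\Ns(xu_\Ns),
\]
where $\cL_i$ acts on site $i$ and on $\mathcal F$.

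Let $\mathcal A$ be the algebra of finite sums of operators $\ket\nu\mapsto f(\nu)\ket{\nu+\nu'}$, with $f$ any function and $\nu'$ fixed. The map $1-g$ is injective on the lattice. Hence, for $X\in\mathcal A$, the operator $g^{-1}X$ has finitely many non-zero diagonal entries. Its trace is thus defined, and $\Tr(g^{-1}XY)=\Tr(Yg^{-1}X)$ for $X,Y\in\mathcal A$, both sides being the same finite sum.

\begin{lemma}\label{lem-trace}
$\Q(x)=\Tr_{\mathcal F}[g^{-1}\LL(x)]$.
\end{lemma}

\begin{proof}
Act on $\ket\alpha$, and choose the term $B$ at the sites of $J$ and the term $A$ elsewhere. This shifts $\nu$ by $(1-g)\sum_{j\in J}e_{\alpha_j}$, so only $\nu=-\sum_{j\in J}e_{\alpha_j}$ contributes to the trace. For $i\notin J$, the operator $A_{\alpha_i}$ then acts at the lattice point
\[
-\sum_{j\in J,\,j<i}e_{\alpha_j}-\sum_{j\in J,\,j>i}e_{\alpha_j+1}.
\]
The $A$'s therefore give $q^{\kappa(\alpha,J)}\rho^{-|J|(\Ns-|J|)}$, and each $j\in J$ gives $-\rho^{1-n}xu_j$.
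\end{proof}

\begin{lemma}\label{lem-loc}
One has
\begin{gather}
R_{12}(v'/v)\,\cL_1(v)\,\cL_2(v')=\cL_2(v')\,\cL_1(v)\,R_{12}(v'/v),\label{RLL}\\
\sum_k\M_{kl}(x)\,\LL(x)\,C_k=\varphi(x)\,C_l\,\LL(x/p).\label{null}
\end{gather}
\end{lemma}

\begin{proof}
Put $\zeta=v'/v$, $\cL=\cL(v)$, $\cL'=\cL(v')$ and $f_{ik}=q^{\delta_{ik}}-q^{-\delta_{ik}}\zeta^n$. The entries of \eqref{RLL} read
\[
f_{ik}\cL_{ij}\cL'_{kl}+(1-\delta_{ik})\gamma\zeta^{[k-i]}\cL_{kj}\cL'_{il}
=f_{jl}\cL'_{kl}\cL_{ij}+(1-\delta_{jl})\gamma\zeta^{[j-l]}\cL'_{kj}\cL_{il}.
\]
This is trivial for $i=k$, $j=l$. For $j=l$, $i\ne k$, all terms vanish unless $\{i,k\}=\{j,j+1\}$, and the equation is then a multiple of $B_jA_j=qA_jB_j$. For $i=k$, $j\ne l$, it reduces in the same way to $A_iB_{i-1}=qB_{i-1}A_i$.

Let $i\ne k$ and $j\ne l$. The first terms agree, since entries in different rows and different columns commute. The second terms vanish unless $\epsilon=[k-j]$ and $\epsilon'=[i-l]$ lie in $\{0,1\}$, and they then agree if $[k-i]-\epsilon+\epsilon'=[j-l]$. This holds, as the left side lies in $[0,n]$ and is congruent to $j-l\not\equiv0$.

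It suffices to prove \eqref{null} for one site, since the $C$'s can then be moved through the sites $\Ns,\dots,1$ in turn. The entry $(b,a)$ of the one-site identity is
\[
(q^{\delta_{lb}}-q^{-\delta_{lb}}v^n)\cL_{ba}(v)C_l+\delta_{lb}\,\gamma\sum_{k\ne b}v^{[b-k]}\cL_{ka}(v)C_k=\rho(1-v^n)\,C_l\,\cL_{ba}(v/p).
\]
For $l\ne b$ this is \eqref{AC}. For $l=b$, the first relation in \eqref{CC} reduces the left side to $q(1-v^n)A_aC_a$ if $b=a$, to $q^{-1}(1-v^n)vB_aC_{a+1}$ if $b=a+1$, and to $0$ otherwise. By \eqref{AC} this is the right side.
\end{proof}

\begin{lemma}\label{lem-cramer}
Let $t_k(x)$, $0\le k\le n$, be power series containing only powers of $x$ congruent to $k$ modulo $n$, and suppose that $\sum_k(-1)^kt_k(x)Q(p^{k-1}x)=0$. Then
\begin{equation}\label{recF}
\sum_{k=0}^n(-1)^kt_k(p^hx)F_{h+k-1}(x)=0\qquad(h\in\ZZ),
\end{equation}
and $t_kW=t_0W^{(k)}$. The $t_k$ need not commute with $Q$.
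\end{lemma}

\begin{proof}
Replace $x$ by $p^hxg$ and apply the result to $e_{h-1}$. This gives \eqref{recF}. For $k\ge1$, take $h=0$ and form the determinant with the vectors $F_0,\dots,F_{n-1}$ other than $F_{k-1}$, writing their components on the right. What remains is $t_0W^{(k)}-t_kW=0$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th-Q}.}
The intertwining property follows from \eqref{RLL} and Lemma~\ref{lem-trace}.

We next prove commutativity. Iterating \eqref{RLL} gives $\M(x)\cL_0(x'/x)\LL(x')=\LL(x')\cL_0(x'/x)\M(x)$. After transposition in the space $0$, this becomes
\[
\cL_0^t(x'/x)\,\M^t(x)\,\LL(x')=\LL(x')\,\M^t(x)\,\cL_0^t(x'/x).
\]
The matrix $\cL_0^t$ commutes with $g\otimes g$ and is invertible over $\mathcal A[[x']]$. Taking the trace against $g^{-1}\otimes g^{-1}$ thus gives $[\T_1(x),\Q(x')]=0$. The operator $\gamma^{-1}\T_1(1/u_j)$ is analytic in $\eta$. At $\eta=0$ it equals $\prod_{i\ne j}(1-u_i^n/u_j^n)$ times $g$ acting on site $j$. For generic $u$ and small $\eta$, some linear combination of these operators therefore has simple spectrum. The $\Q_k$ commute with it, hence with each other. By analyticity they commute for all $\eta$ and $u$.

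To prove \eqref{opTQ}, define $\partial_l(\theta\otimes f)=\theta\theta_l\otimes C_lf$ on $\Lambda\otimes\mathcal F$, and $\partial=\sum_l\partial_l$. The $\partial_l$ anticommute by \eqref{ext} and \eqref{CC}, and $\partial$ commutes with $g$. Split $\Lambda\otimes\mathcal F$ into the part without $\theta_0$ and the part containing $\theta_0$. The map $\partial_0$ is a bijection from the first part to the second. Let $\sigma$ be its inverse, extended by zero; its entries belong to $\mathcal A$. The other $\partial_l$ preserve both parts, so they anticommute with $\sigma$. Hence $\partial\sigma+\sigma\partial=1$. Now put
\[
\Psi_k=\frac{\M^{(k)}(x)\,\LL(p^{k-1}x)}{\prod_{i=0}^{k-1}\varphi(p^ix)} .
\]
By \eqref{null}, $\sum_l\Theta_l(p^kx)\LL(p^kx)C_l=\varphi(p^kx)\sum_l\theta_lC_l\,\LL(p^{k-1}x)$, which gives $\Psi_{k+1}\partial=\partial\Psi_k$. Taking traces over $\Lambda\otimes\mathcal F$, we obtain
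\[
\Tr(g^{-1}\Psi_k)=\Tr\big(g^{-1}\Psi_k(\partial\sigma+\sigma\partial)\big)=\Tr(g^{-1}\Psi_{k-1}\sigma\partial)+\Tr(g^{-1}\Psi_k\sigma\partial).
\]
The first term is absent for $k=0$ and the second vanishes for $k=n$. The alternating sum over $k$ is therefore zero, and this is \eqref{opTQ}.

Finally, apply Lemma~\ref{lem-cramer} to \eqref{opTQ}. By Proposition~\ref{prop-fus}~\textsf{I}, the case $k=n$ says that $W/\varphi$ is invariant under $x\mapsto x/p$. Thus $W=\varphi$ if $p$ is not a root of unity, and for all $\eta$ by continuity. The other values of $k$ complete \eqref{opW}. \qed

\section{Generation of the space of states by the $Q$-operator}

Maillet and Niccoli \cite{MN18,MN19} construct bases by acting with conserved charges on one vector, for generic values of the parameters. If the charges are the $\Q_k$, the exceptional parameters can be found exactly. We write $\Q^{\mathbf h}=\Q_1^{h_1}\cdots\Q_\Ns^{h_\Ns}$ and $c^{\mathbf h}=c_1^{h_1}\cdots c_\Ns^{h_\Ns}$, where $\mathbf h$ always ranges over $\{0,\dots,n-1\}^\Ns$.

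\begin{theorem}\label{th-det}
Let $\mathsf b=n^{\Ns-1}(n-1)/2$. Up to a sign and an integer power of $\rho$,
\begin{equation}\label{det}
\det_{\alpha,\mathbf h}\,\bra\alpha\Q^{\mathbf h}\ket\Omega=\prod_iu_i^{n\mathsf b}\prod_{i<j}\big(q\,u_i^n-q^{-1}u_j^n\big)^{\mathsf b}.
\end{equation}
\end{theorem}

We call $u$ \emph{well ordered} if $u_j^n\neq q^2u_i^n$ for all $i<j$. The vectors $\Q^{\mathbf h}\ket\Omega$ form a basis exactly in this case. This includes the homogeneous chain whenever $q^2\ne1$. Let $\mathcal W_\varphi$ be the quotient of $\CC[c_1,\dots,c_\Ns]$ by the coefficients of $W-\varphi$.

\begin{corollary}\label{cor-fund}
If $u$ is well ordered, $f\mapsto f(\Q_1,\dots,\Q_\Ns)\ket\Omega$ is an isomorphism from $\mathcal W_\varphi$ onto $V(u)$. Hence the equation $W=\varphi$ has $n^\Ns$ solutions counted with multiplicity, and they are the eigenvalues of $\Q(x)$ counted with algebraic multiplicity.
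\end{corollary}

For arbitrary spins, let $\cB\subseteq\End(\cH)$ be the unital algebra generated by the $\Q_k$.

\begin{corollary}\label{cor-cyc}
Under \eqref{cond-q} and \eqref{cond-inh}, the vectors $\Q^{\mathbf h}\ket\Omega$ span $\cH$ and the covectors $\bra\Omega\Q^{\mathbf h}$ span $\cH^*$. In particular $\dim\cB=\dim\cH$.
\end{corollary}

\begin{lemma}\label{lem-span}
The monomials $c^{\mathbf h}$ span $\mathcal W_\varphi$. In particular, $W=\varphi$ has finitely many solutions.
\end{lemma}

\begin{proof}
The coefficient of $x^{nk}$ in $W$ is a combination of products $c_{i_1}\cdots c_{i_n}$ with $\sum i_a=nk$. The product $c_k^n$ has coefficient $\pm p^{kn(n-1)/2}\ne0$, and all the others have $\sum i_a^2>nk^2$. Use this relation to eliminate $c_k^n$ from a monomial $\prod c_i^{r_i}$. Each resulting monomial has either a smaller $\sum ir_i$, or the same $\sum ir_i$ and a larger $\sum i^2r_i$. The elimination therefore terminates.
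\end{proof}

\noindent\textit{Proof of Theorem~\ref{th-det}.}
By \eqref{defQ}, the entry $(\alpha,\mathbf h)$ is homogeneous of degree $\sum kh_k$ in $u$, and equals $\prod_iu_i^{[\alpha_i]}$ times a polynomial in the $u_i^n$. The determinant is thus $\Delta\prod_iu_i^{n\mathsf b}$, where $\Delta$ is a homogeneous polynomial of degree $\mathsf b\,\Ns(\Ns-1)/2$ in the $u_i^n$. The product $\Pi$ over $i<j$ in \eqref{det} has the same degree.

For $k\ne l$, the determinant of $\rho PR(v)$ on the span of $e_k\otimes e_l$ and $e_l\otimes e_k$ is
\[
\gamma^2v^n-(1-v^n)^2=(q-q^{-1}v^n)(qv^n-q^{-1}).
\]
The operator $\check R_i$ has $\mathsf b$ such blocks. Once normalized so as to fix $\ket\Omega$, it has determinant
\[
\left(\frac{qu_{i+1}^n-q^{-1}u_i^n}{qu_i^n-q^{-1}u_{i+1}^n}\right)^{\mathsf b},
\]
and it maps each $\Q^{\mathbf h}\ket\Omega$ to the same vector with $u_i$ and $u_{i+1}$ exchanged. It follows that $\Delta/\Pi$ is symmetric. For $q^4\neq1$, $\Pi$ is coprime to the polynomial obtained from it by reversing $u$. Hence $\Delta/\Pi$ is a polynomial of degree zero.

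To find this constant, order monomials lexicographically. The largest monomial in the column $\mathbf h$ is $\prod_iu_i^{h_i+\dots+h_\Ns}$. It arises only from the choice $J=\{1,\dots,k\}$ in every factor $\Q_k$. It thus occurs only in the row $\alpha_i\equiv h_i+\dots+h_\Ns$, with a signed integer power of $\rho$ as coefficient. This map $\mathbf h\mapsto\alpha$ is bijective, so the leading coefficient of $\Delta$ is a signed integer power of $\rho$. The same is true of $\Pi$. The case $q^4=1$ follows by continuity. \qed

\medskip
Corollary~\ref{cor-fund} follows: its map is well defined by \eqref{opW}, and it sends the spanning set of Lemma~\ref{lem-span} to a basis.

\medskip
\noindent\textit{Proof of Corollary~\ref{cor-cyc}.}
Let $u$ be the list defining $\cH$. Rearrange it one maximal string at a time, and within a maximal string $\{q^{-2h}z\}$ by increasing $h$. By \eqref{ends}, the resulting list $u'$ is well ordered. A reduced product of operators $\check R_i$ maps $V(u')$ to $V(u)$. Each factor exchanges two entries which still stand in the order of $u'$, so by \eqref{exch} it does not annihilate $\ket\Omega$. The composite $V(u')\to\cH$ preserves weights and intertwines $\M$ and $\Q$. It is onto by Proposition~\ref{prop-irr}, and Theorem~\ref{th-det} gives the first assertion.

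Write $\alpha^\vee=(-\alpha_\Ns,\dots,-\alpha_1)$. By the definition of $\kappa$, the element $\bra\beta\Q_k\ket\alpha$ for one list equals $\bra{\alpha^\vee}\Q_k\ket{\beta^\vee}$ for the reversed list. The covectors $\bra\Omega\Q^{\mathbf h}$ therefore span $V(u'')^*$, where $u''$ is $u'$ reversed.

Let $G:V(u)\to V(\tilde u)$ be the reduced product of operators $\check R_i$ which reverses each block. Its reduced word can start with any exchange inside a block, so $G$ factors through $\cH$. By \eqref{exch} and \eqref{cond-q}, $G\ket\Omega\ne0$. Follow $G$ by a reduced product $V(\tilde u)\to V(u'')$. Each of its factors again exchanges two entries standing in the order of $u'$. We obtain a weight-preserving intertwiner $\cH\to V(u'')$ which is non-zero on $\ket\Omega$, hence injective by Proposition~\ref{prop-irr}. Its transpose is onto and maps $\bra\Omega$ to a multiple of $\bra\Omega$, which proves the second assertion.

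Finally, a commutative algebra of operators with a cyclic vector has the dimension of the space. \qed

\section{Characterization of the spectrum in terms of solutions of homogeneous functional equations}

We call $Q(x)=1+c_1x+\dots+c_\Ns x^\Ns$ \emph{admissible} if, for all integers $k_1<\dots<k_n$,
\begin{equation}\label{adm}
W_{k_1,\dots,k_n}(x)\quad\text{is divisible by}\quad\prod_{j=1}^\N\ \prod_{o=k_n-n+2-m_j}^{k_1}\big(1-q^{2o}z_jx^n\big).
\end{equation}
Empty products equal $1$, and by \eqref{symF} one may take $k_1=0$, so there are finitely many conditions. The choice $(0,\dots,n-1)$ gives $W=\varphi$, which forces $\deg Q=\Ns$. If all $m_j=1$ there is no other condition.

\begin{theorem}\label{th-main}
Let $n\ge2$, and assume \eqref{cond-q} and \eqref{cond-inh}. For $Q(x)=1+c_1x+\dots+c_\Ns x^\Ns\in\CC[x]$, the following statements are equivalent:
\begin{enumerate}
\item $Q(x)$ is an eigenvalue of $\Q(x)$ on $\cH$;
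\item $Q(x)$ is admissible.
\end{enumerate}
If any two strings are equal or separated, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item there exist $t_k\in x^k\CC[x^n]$, $1\le k\le n-1$, such that
\begin{equation}\label{TQ}
d(x)\,Q(x/p)+\sum_{k=1}^{n-1}(-1)^kt_k(x)\,Q(p^{k-1}x)-a(x)\,Q(p^{n-1}x)=0 .
\end{equation}
\end{enumerate}
In all cases, the right and left eigenspaces of $\Q(x)$ associated with an admissible $Q$ are one-dimensional. They are spanned by the unique states such that
\begin{equation}\label{states}
\bra\Omega\Q^{\mathbf h}\ket Q=\bra Q\Q^{\mathbf h}\ket\Omega=\prod_{k=1}^\Ns c_k^{h_k}\qquad\text{for all }\mathbf h .
\end{equation}
On these states $\bar\T_k$ has the eigenvalue $W^{(k)}/w$, and every joint eigenvalue of $\bar\T_1,\dots,\bar\T_{n-1}$ is obtained in this way. If $q^{2k}\ne1$ for $1\le k\le\Ns$, each joint eigenvalue comes from exactly one admissible $Q$, and its eigenspace is one-dimensional.
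\end{theorem}

\begin{rem}
For nested strings, Baxter's equation alone is not sufficient. Take $n=2$, spins $3/2$ and $1/2$, $\xi_1=\xi_2$, and $q$ not a root of unity. The polynomial $Q(x)=(1-q^{-2}z_1x^2)(1-q^{-4}z_1x^2)$ satisfies $Q(x/p)=a(x)$ and $Q(px)=d(x)$, so it solves \eqref{TQ} with $t_1=0$. But $W_{0,3}=Q(x)Q(q^3x)$ is not divisible by $1-z_1x^2$. As \eqref{TQ} determines $Q$ from $t_1$, zero is not an eigenvalue. The conditions \eqref{adm} thus play the role of the zero-remainder conditions used for rational chains \cite{MV,HJZ}.
\end{rem}

In the variables of the Introduction, the case $n=2$ reads as follows.

\begin{corollary}\label{cor-XXZ}
Let $n=2$, let $q$ not be a root of unity, and let any two strings be equal or separated, as in the homogeneous spin-$s$ chain. The eigenvalues of the antiperiodic transfer matrix are exactly the entire functions with $\bar{\mathsf t}(\lambda+i\pi)=(-1)^{\N-1}\bar{\mathsf t}(\lambda)$ for which \eqref{TQ2} has a solution \eqref{Q2}. The roots $\lambda_a$ are unique modulo $2\pi i$ and permutations, and every eigenspace is one-dimensional.
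\end{corollary}

Indeed, put $Q(x)=\prod_a(1-e^{\lambda_a}x)$ and $t_1=\bar{\mathsf t}\prod_j2e^{\xi_j-\lambda}$. Then \eqref{TQ2} becomes \eqref{TQ}, which shows that $t_1$ is rational in $x$ and regular at $0$. It is an odd polynomial exactly when $\bar{\mathsf t}$ is entire and has the stated quasi-periodicity.

Under reality conditions there are no Jordan blocks, and the solutions can be counted.

\begin{corollary}\label{cor-simple}
Suppose that either

\textsf{I)} $\eta\in\mathbb R\setminus\{0\}$ and all $\xi_j\in i\mathbb R$, the rank and the spins being arbitrary; or

\textsf{II)} $n=2$, all $s_j=1/2$, $\eta\in i\mathbb R$ with $q^2\ne1$ (roots of unity being allowed), and all $\xi_j\in\mathbb R$.

\noindent Then there are exactly $\dim\cH$ distinct admissible polynomials, and the states $\ket Q$ form a basis of $\cH$.
\end{corollary}

For instance, the Wronskian equation of the homogeneous spin-$1/2$ XXZ chain has exactly $2^\N$ solutions, all of them simple, for every real or imaginary $\eta$ with $q^2\ne1$.

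The proof of the theorem uses two classical facts about systems with as many equations as unknowns.
\begin{itemize}
\item[\textsf{(a)}] An isolated zero of a holomorphic map $\CC^r\to\CC^r$ persists: every sufficiently small perturbation of the map has a zero nearby \cite[Chapter 5, \S2]{GH}.
\item[\textsf{(b)}] For multihomogeneous equations on $\prod_i\mathbb P^{r_i}$, of multidegrees $(d_{ei})_i$, the sum of the multiplicities of the isolated solutions is at most the coefficient of $\prod_iX_i^{r_i}$ in $\prod_e\sum_id_{ei}X_i$ \cite{MS}, \cite[\S12.2]{Ful}.
\end{itemize}
We begin with three lemmas.

\begin{lemma}\label{lem-adm}
Let any two strings be equal or separated. Then \eqref{TQ} implies \eqref{adm}, also when the coefficients of $Q$ and of the $t_k$ lie in a commutative $\CC$-algebra.
\end{lemma}

\begin{proof}
Let $x_0$ be a root of the factor $(j,o)$ in \eqref{adm}, so that $o\le k_1$ and $k_n\le o+m_j+n-2$. Then $q^{-2k_1}x_0^{-n}\in\Sigma_j$. Any other factor vanishing at $x_0$ therefore comes from a site with the same string, and has the same $o$. The multiplicity of $x_0$ is thus the number $r$ of sites with string $\Sigma_j$.

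Consider \eqref{recF} modulo $(x-x_0)^r$, for $h=o,\dots,o+m_j-1$. The coefficient $-a(p^hx)$ of $F_{h+n-1}$ is invertible by \eqref{ends}. For $h=o$, the coefficient $d(p^ox)$ of $F_{o-1}$ vanishes. By induction on $h$, all of $F_o,\dots,F_{o+m_j+n-2}$ are combinations of the $n-1$ vectors $F_o,\dots,F_{o+n-2}$. Hence $W_{k_1,\dots,k_n}\equiv0$ modulo $(x-x_0)^r$.
\end{proof}

\begin{lemma}\label{lem-sep}
Let all strings be separated. Suppose that, for each $j$, the vectors $F_k(1/y_j)$, $0\le k\le m_j+n-2$, do not span $\CC^n$. Then $Q$ is an eigenvalue of $\Q$ on $\cH$.
\end{lemma}

\begin{proof}
Consider the bilinear equations
\begin{equation}\label{bil}
\chi_j\big(F_k(1/y_j)\big)=0,\qquad1\le j\le\N,\quad0\le k\le m_j+n-2,
\end{equation}
for $(c_0:\dots:c_\Ns)\in\mathbb P^\Ns$ and linear forms $\chi_j\in\mathbb P^{n-1}$. Their number is the dimension of the ambient space. Let $Y$ be their solution scheme in the chart $c_0=1$.

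At a point of $Y$, \eqref{symF} shows that $W$ vanishes at $p^h/y_j$ for $0\le h<m_j$. Thus $W=\varphi$, which leaves finitely many $Q$ by Lemma~\ref{lem-span}. Moreover, by \eqref{ends},
\begin{equation}\label{unit}
W_{-1,0,\dots,n-2}(1/y_j)=\pm\varphi\big(1/(py_j)\big)\ne0 .
\end{equation}
Hence $F_0,\dots,F_{n-2}$ are independent at $1/y_j$ and determine $\chi_j$. So $Y$ is finite. By \textsf{(b)}, its coordinate ring has dimension at most the coefficient of $X_0^\Ns\prod_jX_j^{n-1}$ in $\prod_j(X_0+X_j)^{m_j+n-1}$. This coefficient is $\dim\cH$.

Now take $c_k=\Q_k\in\cB$ and $\chi_j=\det(F_0,\dots,F_{n-2},\,\cdot\,)$ at $x=1/y_j$. These satisfy \eqref{bil}, by Theorem~\ref{th-Q}, Proposition~\ref{prop-fus}~\textsf{III} and Lemma~\ref{lem-adm}. They also satisfy \eqref{unit}, so the components of $\chi_j$ generate the unit ideal. We obtain a homomorphism from the coordinate ring of $Y$ onto $\cB$. As $\dim\cB=\dim\cH$ by Corollary~\ref{cor-cyc}, it is an isomorphism. Every point of $Y$ is therefore a character of $\cB$, that is, a joint eigenvalue of the $\Q_k$.
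\end{proof}

For colliding strings the conditions \eqref{adm} are overdetermined, and it is not obvious that their solutions are limits of generic ones. We prove this by rewriting them locally as a square system.

\begin{lemma}\label{lem-def}
Assume \eqref{cond-q} and \eqref{cond-inh}, and let $Q$ be admissible. Then $(y,Q)$ is a limit of pairs $(y',Q')$ which satisfy the hypotheses of Lemma~\ref{lem-sep}.
\end{lemma}

\begin{proof}
The distinct strings $\Sigma$ form a forest under inclusion. Let $z_\Sigma$ and $m_\Sigma$ be the first point and the length of $\Sigma$. Let $r_\Sigma$ be the number of sites carrying $\Sigma$, and let $D_\Sigma=\sum_{\Sigma'\supseteq\Sigma}r_{\Sigma'}$. For each maximal string, with first point $z$ and length $m$, choose $x_0$ with $zx_0^n=1$. For every $\Sigma$ contained in it, write $z_\Sigma=q^{-2o_\Sigma}z$ with $0\le o_\Sigma\le m-m_\Sigma$, and put
\[
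I_\Sigma=\{o_\Sigma,\dots,o_\Sigma+m_\Sigma+n-2\}.
\]
Below, $x_0$ always denotes the point chosen for the maximal string containing $\Sigma$.

\smallskip
\emph{Step 1: modules attached to the strings.}
Some point of $\Sigma$ lies in no smaller string. Indeed, if $z_\Sigma$ lies in a smaller string, take the largest such string $\Sigma'$; by \eqref{ends}, the point following $\Sigma'$ has the required property. Write this point as $q^{-2h}z$, with $o_\Sigma\le h<o_\Sigma+m_\Sigma$. Then $W_{h,\dots,h+n-1}=\pm\varphi(p^hx)$ vanishes at $x_0$ to order exactly $D_\Sigma$. By \eqref{adm}, all determinants with indices in $I_\Sigma$ vanish there to at least this order.

Let $\mathcal O$ be the ring of rational functions regular at $x_0$. By Cramer's rule, $F_h,\dots,F_{h+n-1}$ is a basis of the $\mathcal O$-module spanned by the $F_k$, $k\in I_\Sigma$. Let $\mathcal E_\Sigma$ be the intersection of this module with $\CC[x]^n$. The quotient $\CC[x]^n/\mathcal E_\Sigma$ has dimension $D_\Sigma$ and is supported at $x_0$. If $\Sigma^+$ is the parent of $\Sigma$, then $I_\Sigma\subseteq I_{\Sigma^+}$, so $\mathcal E_\Sigma\subseteq\mathcal E_{\Sigma^+}$. Starting from the maximal strings, we can thus choose polynomial matrices such that
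\[
\mathcal E_\Sigma=Z_\Sigma\,\CC[x]^n,\qquad Z_\Sigma=Z_{\Sigma^+}U_\Sigma,\qquad\det U_\Sigma=(x-x_0)^{r_\Sigma},
\]
where $Z_{\Sigma^+}=1$ if $\Sigma$ is maximal. Taking $U_\Sigma$ in Hermite normal form, we have
\begin{equation}\label{shape}
U_\Sigma=\operatorname{diag}(x^{\epsilon_1},\dots,x^{\epsilon_n})+\big(\text{a matrix whose $i$-th row has degree}<\epsilon_i\big),
\end{equation}
for some integers $\epsilon_i\ge0$ which depend on $\Sigma$ and have sum $r_\Sigma$.

\smallskip
\emph{Step 2: the square system.}
For fixed $\epsilon_i$, the matrices $U$ of the shape \eqref{shape} form an affine space of dimension $nr_\Sigma$. Since $U=\operatorname{diag}(x^{\epsilon_i})(1+O(1/x))$, the determinant of $U$ is monic of degree $r_\Sigma$. For the same reason, each $f\in\CC[x]^n$ is uniquely $Uf'+f''$ with $\deg f_i''<\epsilon_i$, the quotient $f'$ being the polynomial part of $U^{-1}f$. Both $f'$ and $f''$ depend polynomially on the coefficients of $U$ and $f$.

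Take as unknowns a polynomial $Q'$ with $Q'(0)=1$ and $\deg Q'\le\Ns$, with vectors $F'_k$, and matrices $U'_\Sigma$ of the same shapes as the $U_\Sigma$. Take one parameter $x_j$ for each site. For $k\in I_\Sigma$, let $f_{\Sigma,k}$ be the quotient of $f_{\Sigma^+,k}$ by $U'_\Sigma$, where $f_{\Sigma^+,k}=F'_k$ if $\Sigma$ is maximal. We require that all these divisions have zero remainder, and that
\[
\det U'_\Sigma=\prod_{j:\,\Sigma_j=\Sigma}(x-x_j).
\]
The number of scalar equations is
\[
\sum_\Sigma\big(r_\Sigma(m_\Sigma+n-1)+r_\Sigma\big)=\Ns+n\sum_\Sigma r_\Sigma ,
\]
which is the number of unknowns. With $Z'_\Sigma=Z'_{\Sigma^+}U'_\Sigma$, every solution satisfies
\begin{equation}\label{incl}
F'_k\in Z'_\Sigma\,\CC[x]^n\quad(k\in I_\Sigma),\qquad\det Z'_\Sigma=\prod_{j:\,\Sigma_j\supseteq\Sigma}(x-x_j).
\end{equation}

\smallskip
\emph{Step 3: the given solution is isolated.}
Let each $x_j$ equal its $x_0$, so that $(Q,(U_\Sigma))$ is a solution. For any solution, apply \eqref{incl} to the smallest string $\Sigma$ containing a given point $q^{-2h}z$. The Wronskian of $Q'$ then vanishes at $p^hx_0$ to order at least $D_\Sigma$, which is the order of $\varphi$ there. It therefore equals $\varphi$. By Lemma~\ref{lem-span}, all solutions near the given one have $Q'=Q$.

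For such a solution, the localization of $Z'_\Sigma\CC[x]^n$ at $x_0$ contains that of $\mathcal E_\Sigma$, by \eqref{incl}. Both modules have quotients of dimension $D_\Sigma$ supported at $x_0$, so they are equal. Suppose inductively that $Z'_{\Sigma^+}=Z_{\Sigma^+}$. Then $U'_\Sigma\CC[x]^n=U_\Sigma\CC[x]^n$. Each column of $U'_\Sigma-U_\Sigma$ is thus both a multiple of $U_\Sigma$ and a remainder, so it vanishes.

\smallskip
\emph{Step 4: deformation.}
By \textsf{(a)}, for generic $x_j$ close to their initial values there is a solution with $Q'$ close to $Q$. Define $y'_j$ close to $y_j$ by $(y'_j\,p^{o_{\Sigma_j}}x_j)^n=1$. The new strings are separated. By \eqref{incl}, the vectors $F'_k(x_j)$, $k\in I_{\Sigma_j}$, lie in the image of the singular matrix $Z'_{\Sigma_j}(x_j)$. By \eqref{symF}, this gives the rank condition of Lemma~\ref{lem-sep}.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th-main}.}
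On $\cH$, \eqref{opTQ} is the equation \eqref{TQ} with $t_k=\bar\T_k$, and the coefficients of $\bar\T_k$ lie in $\cB$ by \eqref{opW}. Hence \emph{1} implies \emph{3}. For equal or separated strings, \emph{3} implies \emph{2} by Lemma~\ref{lem-adm}.

The same lemma shows that $\Q(x)$ itself satisfies \eqref{adm} when the strings are separated. The vector space $\cH$ does not depend on $y$, and the remainders in \eqref{adm} are continuous in $y$. They thus vanish for all $y$, so that \emph{1} implies \emph{2} in general.

If $Q$ is admissible, Lemmas~\ref{lem-def} and \ref{lem-sep} show that it is a limit of eigenvalues for parameters $y'\to y$. A limit point of the corresponding unit eigenvectors is an eigenvector with eigenvalue $Q$. Thus \emph{2} implies \emph{1}.

A right eigenvector $\ket\psi$ satisfies $\bra\Omega\Q^{\mathbf h}\ket\psi=c^{\mathbf h}\langle\Omega\ket\psi$. By Corollary~\ref{cor-cyc} it is determined by $\langle\Omega\ket\psi$, which is therefore non-zero. The same holds for left eigenvectors. This proves that the eigenspaces are one-dimensional and gives \eqref{states}.

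The eigenvalues of the $\bar\T_k$ are given by Theorem~\ref{th-Q}. Each joint eigenspace of the $\bar\T_k$ is stable under $\cB$, so it contains some $\ket Q$. Finally, the coefficient of $x^k$ in \eqref{TQ} expresses $p^{-k}(1-q^{2k})\Q_k$ through $\Q_1,\dots,\Q_{k-1}$ and the transfer matrices. If $q^{2k}\ne1$ for $1\le k\le\Ns$, the transfer matrices therefore generate $\cB$, and the last assertion follows. \qed

\medskip
\noindent\textit{Proof of Corollary~\ref{cor-simple}.}
Condition \eqref{cond-q} is clear. In case \textsf{I}, two strings which are not separated have $e^{2\xi_i}=e^{2\xi_j}$ and $m_i\equiv m_j\bmod 2$, so they are nested. In case \textsf{II}, $z_i/z_j>0$, so the strings are equal or separated. By Theorem~\ref{th-main}, it remains to show that each $\Q_k$ is diagonalizable. We may divide all $u_i$ by $\rho$, as this only rescales the $\Q_k$.

In case \textsf{II} the $u_i$ are then real, and $\kappa(\alpha,J)+\kappa(\alpha+1_J,J)=|J|(\Ns-|J|)$. By \eqref{defQ}, $\Q_k^\dagger$ is a multiple of $\Q_k$, so $\Q_k$ is normal.

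In case \textsf{I}, the list $(1/\bar u_i)$ is the list $\tilde u$ with reversed blocks. The identity $\kappa(\alpha+1_J,J^c)=\kappa(\alpha,J)$ shows that $\Q_k(u)^\dagger$ is a multiple of $\Q_\Ns(\tilde u)^{-1}\Q_{\Ns-k}(\tilde u)$. With the intertwiner $G$ from the proof of Corollary~\ref{cor-cyc}, we get
\[
\Q_k^\dagger\,G=\mathrm{const}\cdot G\,\Q_\Ns^{-1}\Q_{\Ns-k}.
\]
Hence $\Q_k$ is normal on $\cH$, provided that a multiple of $G$ defines a scalar product there.

It suffices to check this for one block. Divide each factor $\check R_i$ of $G$ by $\gamma$. Its argument is $p^{-r}$ with $r\ge1$, so its entries become non-negative, and positive where those of $P$ are. Thus $G$ has non-negative entries and is non-zero on each weight space. The matrix $PR(1/p)$ is real symmetric, and it can be placed at either end of $G$, on any two adjacent sites. So $G$ annihilates the kernel $K$ of $V^{\otimes m}\to V^{(m)}$ and has image in $K^\perp$. As $K$ is a hyperplane in each weight space, $G$ is there a non-zero multiple of the orthogonal projector onto a line. The multiple is positive, being the trace. \qed

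\section{Conclusion}

The eigenstates of the cyclically twisted chain are labelled by a single polynomial of degree $\Ns$ in $e^{-2\lambda/n}$, for every rank and all symmetric representations (Theorem~\ref{th-main}). The double period found for $n=2$ in \cite{BBOY,YB,NT} becomes an $n$-fold period. The SOV basis is replaced by the vectors $\Q^{\mathbf h}\ket\Omega$. The wave functions \eqref{states} still factorize on these vectors, and no singular limit is needed to reach the homogeneous chain.

Two restrictions remain. For higher spins we have not treated strings which violate \eqref{cond-inh}, nor values of $q$ which violate \eqref{cond-q}. Also, when $q^2$ is a root of unity of order at most $\Ns$, non-degeneracy is proved for the $Q$-operator only: the spectrum of the transfer matrices is still completely described, but several admissible polynomials may give the same eigenvalue.

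\appendix
\section{Fusion and irreducibility}\label{app}

\noindent\textit{Proof of Proposition~\ref{prop-fus}.}
Since $\M^t$ is the product of the transposed one-site matrices, $\M^{(k)}$ is the product of the corresponding one-site operators.

\textsf{I)} On one fundamental site with argument $v$, apply $\Theta_b(v)\Theta_{b+1}(pv)\cdots\Theta_{b+n-1}(p^{n-1}v)$ to $e_b$. The last $n-1$ factors act diagonally and use up all $\theta$'s except $\theta_b$. Hence $\M^{(n)}$ is the scalar $(1-q^{-2}v^n)\prod_{i=1}^{n-1}(1-q^{2i}v^n)$. By \eqref{ext}, $g$ acts on $\Lambda^n$ as $(-1)^{n-1}$.

\textsf{II)} At $x=p^h/y$, $1\le h<m$, the monodromy matrix contains the factor
\[
R_{0,h+1}(1)R_{0h}(p)=\rho^{-1}\gamma\,R_{h+1,h}(p)P_{0,h+1}.
\]
Its image lies in the kernel of $R_{h,h+1}(1/p)$, so $\M$ vanishes on $V^{(m)}$ at these points. Thus $w$ divides $\M$, and the quotient $\Lx$ has degree at most $n$. The terms of degree $0$ and $nm$ in $\M$ give $\Lx_{kk}$. Degrees and weights give the form of $\Lx_{kl}$, up to the constant.

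On a fundamental site, $\Theta_l(1)e_a$ is a multiple of $\sum_b\theta_be_b$. This is annihilated by $\Theta_k(1/p)$, because $R(1/p)\,\theta\otimes\theta=0$. Hence $\M^{(2)}$ vanishes at $x=1/(py)$. There $w(x)w(px)\ne0$ by \eqref{cond-q}, so the operator $\Lx^{(2)}(v)$ built from $\Lx$ vanishes at $v=1/p$. In particular, for $k\ne l$,
\begin{equation}\label{minor}
\Lx_{kk}(1/p)\,\Lx_{ll}(1)=\rho^{[l-k]-[k-l]}\,\Lx_{kl}(1/p)\,\Lx_{lk}(1).
\end{equation}
On $\ket\mu$ the left side equals $\rho^{-2m}(q^{\mu_k}-q^{-\mu_k-2})(q^{\mu_l}-q^{-\mu_l})$. If $\mu_l>0$ this is non-zero by \eqref{cond-q}, and so $\Lx_{lk}(1)\ket\mu\ne0$.

\textsf{III)} Applying the vanishing of $\Lx^{(2)}(1/p)$ to adjacent factors, we see that $\Lx^{(k)}(v)$ vanishes at $v=p^{-i}$ for $1\le i<k$. Each of its entries is a power of $v$ times a polynomial in $v^n$. It is therefore divisible by $\prod_{i=1}^{k-1}(1-q^{2i}v^n)$, first for $q$ not a root of unity and then by continuity. Hence $\M^{(k)}$ is divisible on $\cH$ by $w(x)\prod_{i=1}^{k-1}\varphi(p^ix)$ for $k\ge1$. The value of $\bar\T_n$ follows from \textsf{I}. \qed

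\medskip
\noindent\textit{Proof of Proposition~\ref{prop-irr}.}
Suppose first that $m_1\le\dots\le m_\N$. We show by induction on $\N$ that $\ket\Omega$ generates $\cH$, and that $\bra\Omega$ generates $\cH^*$, under the entries of $\cM=\M/w$. Write $\cH=V^{(m_1)}\otimes\cH'$ and $\cM=\cM'\Lx$, where primes refer to the sites $2,\dots,\N$. On $\ket{\Omega'}$ and on $\bra{\Omega'}$, the entry $\cM'_{00}$ acts as a non-zero constant times $a'(x)$, and the other diagonal entries as a non-zero constant times $d'(x)$.

Let $U$ be the subspace generated by $\ket\Omega$. For $\mu=(m_1-r)e_0+re_1$ with $0\le r<m_1$,
\[
\cM_{01}\,\ket\mu\otimes\ket{\Omega'}=\Lx_{01}\ket\mu\otimes\cM'_{00}\ket{\Omega'}+\Lx_{11}\ket\mu\otimes\cM'_{01}\ket{\Omega'}.
\]
At $z_1x^n=q^{2r}$ the second term vanishes, while $a'(x)\neq0$ by \eqref{ends}. By induction on $r$, $\ket{m_1e_1}\otimes\ket{\Omega'}\in U$. On $V^{(m_1)}\otimes\ket{\Omega'}$, the entry $\cM_{1l}$ acts as a non-zero constant times $d'(x)\Lx_{1l}$, so this whole subspace lies in $U$. For small $x$ we have $\cM'=\cM\Lx^{-1}$. The set of $\psi\in\cH'$ with $V^{(m_1)}\otimes\psi\subseteq U$ is therefore stable under $\cM'$, and it equals $\cH'$ by the induction hypothesis.

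For covectors, let $k\ne0$ and $\mu_0>0$. Then
\[
\bra\mu\otimes\bra{\Omega'}\,\cM_{k0}=\bra\mu\Lx_{k0}\otimes\bra{\Omega'}\cM'_{kk}+\bra\mu\Lx_{00}\otimes\bra{\Omega'}\cM'_{k0}.
\]
At $z_1x^n=q^{2\mu_0}$ the second term vanishes, while $d'(x)\ne0$ by \eqref{ends}. We thus reach $\bra{\mu-e_0+e_k}\otimes\bra{\Omega'}$, and by repetition all $\bra\mu\otimes\bra{\Omega'}$. We conclude as before, using $\cM'^{\,t}=(\Lx^t)^{-1}\cM^t$.

A non-zero stable subspace is therefore not annihilated by $\bra\Omega$. If it is spanned by weight vectors, it contains $\ket\Omega$ and equals $\cH$.

Now let the sites be in any order, and let $\cH_0$ be the chain with the same sites sorted by increasing spin. For generic $y$, the reduced product of operators $\check R_i$ which permutes whole blocks is invertible. By the Yang--Baxter equation it respects the kernels of the exchanges inside the blocks, so it induces a weight-preserving intertwiner $\cH_0\to\cH$, rational in $y$ and non-zero. Restrict it to a generic line through the given $y$, and take its leading coefficient at that point. This is a non-zero weight-preserving intertwiner. It is injective by the sorted case, hence an isomorphism. \qed

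\end{document}
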